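\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathbb D}
\renewcommand{\H}{\mathbb H}
\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathcal S}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf The Koebe Function Is Not Extremal\\ for the Coefficients of $(f')^{-2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Taylor coefficients of $(f')^{-L}$ for normalized univalent functions $f$ on the unit disc. Bertilsson proved that the Koebe function maximizes the $n$-th coefficient when $n\le 2L+1$. The same statement for all $n$ and all $L\ge2$ would be a sharp form of Brennan's conjecture. We show that it is false. If $2\le L<5/2$, then for every large $n$ the Koebe function is beaten by a fixed factor, and it is not even a local maximum. We also show that the instability behind our examples disappears when $L>5/2$.
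\end{abstract}

\section{Introduction and Results}

Let $\S$ be the class of univalent functions $f$ on the unit disc $\D$ with $f(0)=0$ and $f'(0)=1$. For real $L$ and $K$, write
\begin{equation}\label{def}
f'(z)^{-L}\Big(\frac z{f(z)}\Big)^{K}=\sum_{n\ge0}c_n(f)\,z^n .
\end{equation}
For the Koebe function $k(z)=z/(1-z)^2$, the left side is $(1-z)^{3L+2K}(1+z)^{-L}$. Roth and Wirths \cite{RW} posed the problem of deciding for which $L$, $K$ and $n$
\begin{equation}\label{ineq}
|c_n(f)|\le |c_n(k)|\qquad\text{for all } f\in\S .
\end{equation}
For $L=-1$ and $K=0$, inequality \eqref{ineq} holds for every $n$ by de Branges' proof of the Bieberbach conjecture \cite{dB}.

The case $K=0$, $L\ge2$ is of special interest because of Brennan's conjecture \cite{Br}, which asserts that $|f'|^{-q}$ is area integrable for $0<q<2$; see also Carleson and Makarov \cite{CM}. Bertilsson \cite{Be1,Be2} observed that the conjecture is equivalent to \eqref{ineq} in this case with a constant factor on the right. Adapting the method of de Branges, he proved \eqref{ineq} itself for $K=0$ and $1\le n\le 2L+1$. Roth and Wirths extended this to $L\ge-1$ and $1\le n\le 2L+K+1$, and they also found a necessary condition.

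Brennan's conjecture was proved in 2026 by OpenAI \cite{O}. A short proof of a stronger statement is due to Binder, Ivrii, Prause and Smirnov \cite{BIPS}. These works determine the exponent of growth, but they do not decide \eqref{ineq}. For $L=2$ and $K=0$ we have $|c_n(k)|=64(n-2)$ when $n\ge5$. The question whether this is the maximum is related to Brennan's conjecture as the Bieberbach conjecture is related to Littlewood's bound $|a_n|<en$. To our knowledge, \eqref{ineq} with $K=0$ was not known to fail for any $L\ge2$ and any $n$.

In this paper we answer the question in the negative. We prove in Theorem \ref{main} that
\begin{equation}\label{result}
\liminf_{n\to\infty}\ \max_{f\in\S}\frac{|c_n(f)|}{|c_n(k)|}>1
\qquad\text{whenever } 1<L<\frac52 \text{ and } 3L+2K\ge0 .
\end{equation}
In particular,
$$
\liminf_{n\to\infty}\ \frac1n\,\max_{f\in\S}\,\big|\text{$n$-th coefficient of }(f')^{-2}\big|>64 .
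$$
Moreover, for each large $n$, inequality \eqref{ineq} fails in every neighborhood of $k$.

The examples come from the backward Loewner flow with a driving function that has finitely many jumps. They differ from $k$ mainly at distances of order $1/n$ from $z=-1$, the preimage of the tip of the slit. After rescaling at that point we obtain a problem in a half-plane. In Section \ref{s:loewner} we compute its second variation, a quadratic form $Q$ in the driving function. A negative value of $Q$ gives \eqref{result}.

In Section \ref{s:res} we produce such a value by combining two perturbations, placed at a large distance $X$ from the tip. One is a square wave whose frequency matches that of the coefficient, and the other is a single earlier jump. For $L\ge2$, each of them alone contributes $O(X^{-2})$ to $Q$. Their interaction contributes a negative term of order $X^{1/2-L}$, which dominates exactly when $L<5/2$. Section \ref{s:coef} transfers the result to the disc. In Section \ref{s:sharp} we prove that for $L>5/2$ the form $Q$ is positive on all driving functions whose jumps are far from the tip. Thus $5/2$ is the exact threshold for this instability. We do not decide whether \eqref{ineq} holds for all $n$ when $L\ge5/2$.

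The general tools are classical. Second variations of univalent functions go back to Duren and Schiffer \cite{DS}, and Bombieri \cite{Bo} computed them at the Koebe function from Loewner's equation. Rescaling to a half-plane in order to study large coefficients goes back to Hayman \cite{H}. The factorization of a backward Loewner flow at the jump times of its driving function is used by Chen and Rohde \cite{CR}. We prove what we need directly, and no result on Brennan's conjecture enters the proofs.

\section{Definition and Basic Properties of the Mean $\M$}\label{s:mean}

Let $\H=\{s:\Re s>0\}$, and fix $L>1$. Powers of numbers off $(-\infty,0]$ are principal. In integrals with respect to $t$ we write
$$s=1+it,\qquad \tau=|t|.$$
We put $\jp u=1+|u|$. In Sections \ref{s:mean}, \ref{s:res} and \ref{s:sharp}, the constants $C$ and those implied by $O$ and $\asymp$ depend only on $L$.

Recall Laplace's formula
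\begin{equation}\label{laplace}
\frac1{2\pi}\int_\R e^{s}s^{-\mu}\,dt=\frac1{\Gamma(\mu)},\qquad \mu>1 .
\end{equation}
For a bounded function $g$ on the line $\Re s=1$, define
$$
\M[g]=\frac{\Gamma(L)}{2\pi}\int_\R e^{s}s^{-L}g(s)\,dt,\qquad
\V[g]=\M[g^2]-\M[g]^2 .
$$
Then $\M[1]=1$, and $\M[g]$ is real if $g(\bar s)=\overline{g(s)}$. Adding a constant to $g$ does not change $\V[g]$. Hence, by the Cauchy--Schwarz inequality, for every constant $c$
\begin{equation}\label{MV}
|\M[g]|\le C\int_\R|s|^{-L}|g|\,dt,\qquad
|\V[g]|\le C\int_\R|s|^{-L}|g-c|^2\,dt .
\end{equation}

For $x\ge0$ and $s\in\H$, let
$$R_x=R_x(s)=(s^2+x^2)^{1/2}=(s-ix)^{1/2}(s+ix)^{1/2}.$$
We have $\partial_xR_x=x/R_x$, and on the line $\Re s=1$
\begin{equation}\label{R}
|R_x|^2\asymp\jp{x-\tau}\,(x+\tau),\qquad x\ge1 .
\end{equation}

\section{The Loewner Equation}\label{s:loewner}

\subsection{Step driving functions}

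By a \emph{step function} we mean a nonzero function
$$w=\sum_{j=1}^m d_j\1_{[x_j,\infty)},\qquad 0<x_1<\dots<x_m,\quad d_j\in\R .$$
Put $x_0=0$ and $Z_0=s$. For a parameter $\eps$, define
\begin{equation}\label{rec}
Y_j=\big(Z_{j-1}^2+x_j^2-x_{j-1}^2\big)^{1/2},\qquad
Z_j=Y_j-i\eps d_j,\qquad F_\eps(s)=Z_m^2 .
\end{equation}
This recursion solves the backward Loewner equation $\partial_a\phi=1/(\phi-i\eps w)$ in $\H$, in the time $a=x^2/2$ and the coordinate $Z=\phi-i\eps w$.

For $b>0$, the map $Z\mapsto(Z^2+b)^{1/2}$ takes $\H$ conformally onto $\H\setminus(0,\sqrt b\,]$. So for real $\eps$ the function $F_\eps$ is univalent in $\H$. It depends continuously on $\eps$, and $F_0(s)=s^2+x_m^2$. It will be convenient to allow small complex $\eps$ as well.

\begin{lemma}\label{l:prod}
Let $\eps_0=(8\sum_j|d_j|)^{-1}$. Then \eqref{rec} defines holomorphic functions of $(s,\eps)$ for $\Re s>1/2$ and $|\eps|<\eps_0$. In this region
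$$
F_\eps'(s)=2s\,\Psi_\eps(s),\qquad
\Psi_\eps=\prod_{j=1}^m\Big(1-\frac{i\eps d_j}{Y_j}\Big).
$$
The sum $\log\Psi_\eps$ of the principal logarithms of the factors satisfies $|\log\Psi_\eps(s)|\le C_w/|s|$, where $C_w$ depends only on $w$.
\end{lemma}

\begin{proof}
The identity $2(\Re\zeta^{1/2})^2=|\zeta|+\Re\zeta$ shows that $\Re(Z^2+b)^{1/2}\ge\Re Z$ for $Z\in\H$ and $b>0$. So all $Y_j$ and $Z_j$ have real part greater than $3/8$, and $\sum_j|\eps d_j/Y_j|<1/3$.

Differentiation in $s$ gives $Y_jY_j'=Z_{j-1}Z_{j-1}'$ and $Z_j'=Y_j'$. Thus $Z_jZ_j'=(Z_j/Y_j)\,Z_{j-1}Z_{j-1}'$, which proves the product formula.

Finally, $|(Z^2+b)^{1/2}-Z|\le b/(2\Re Z)$, so $Y_j-s$ is bounded. Together with $\Re Y_j>3/8$, this shows that $|s|/|Y_j|$ is bounded. The estimate of $\log\Psi_\eps$ follows.
\end{proof}

\subsection{The second variation}

The function
$$h(\eps)=\M\big[\Psi_\eps^{-L}\big]$$
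is holomorphic for $|\eps|<\eps_0$, and $h(0)=1$. We will see in Proposition \ref{p:limit} that it is the limit of the ratios $c_n(f)/c_n(k)$ along a sequence of functions $f$ built from $F_\eps$. Set
\begin{equation}\label{AB}
A=\sum_j\frac{d_j}{R_{x_j}},\qquad
B=\sum_{l<j}d_ld_j\frac{R_{x_l}}{R_{x_j}^3}+\frac12\sum_j\frac{d_j^2}{R_{x_j}^2},
\end{equation}
and
$$Q(w)=\M[B]+\frac L2\,\V[A] .$$

\begin{lemma}\label{l:second}
The number $Q(w)$ is real, and for real $\eps\to0$
$$|h(\eps)|^2=1-2L\,Q(w)\,\eps^2+O(\eps^3).$$
\end{lemma}

\begin{proof}
By induction, \eqref{rec} gives
$Y_j^2=R_{x_j}^2-2i\eps\sum_{l<j}d_lR_{x_l}+O(\eps^2)$. Hence
$$
\frac1{Y_j}=\frac1{R_{x_j}}+i\eps\sum_{l<j}d_l\frac{R_{x_l}}{R_{x_j}^3}+O(\eps^2).
$$
Therefore $-\log\Psi_\eps=i\eps A-\eps^2B+O(\eps^3)$, and
$$
\Psi_\eps^{-L}=1+iL\eps A-\eps^2\Big(\frac{L^2}2A^2+LB\Big)+O(\eps^3).
$$
The last error term is uniform in $s$, by Lemma \ref{l:prod} and Cauchy's estimates in $\eps$. Now apply $\M$. The numbers $\M[A]$, $\M[A^2]$ and $\M[B]$ are real, so taking the squared modulus proves the lemma.
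\end{proof}

We will need $A$ and $B$ in integral form. Let
\begin{equation}\label{G}
G(x)=\sum_{x_j\le x}d_jR_{x_j}=w(x)R_x-\int_0^x w(y)\frac y{R_y}\,dy .
\end{equation}
Then \eqref{AB} says that $B=\frac12\sum_j\big(G(x_j)^2-G(x_{j-1})^2\big)R_{x_j}^{-4}$. Since $R_y^{-p}=p\int_y^\infty xR_x^{-p-2}\,dx$ for $p>0$, we obtain
\begin{equation}\label{int}
A=\int_0^\infty w(x)\frac x{R_x^3}\,dx,\qquad
B=2\int_0^\infty G(x)^2\frac x{R_x^6}\,dx .
\end{equation}

\section{Resonance Estimates}\label{s:res}

Let $\theta=\pi L/2+3\pi/4$ and $X\ge2$. Let $v$ be the right-continuous square wave that equals $\operatorname{sgn}\cos(x-\theta)$ almost everywhere on $[2X,3X)$ and vanishes elsewhere. Our driving function is
$$w_X=v-\1_{[X,\infty)} .$$

\begin{thm}\label{t:neg}
Let $1<L<5/2$. As $X\to\infty$,
$$
Q(w_X)=-\big(\kappa_L+o(1)\big)X^{1/2-L},\qquad
\kappa_L=\Gamma(L)\Big(\frac2\pi\Big)^{3/2}\int_2^3\frac{\sqrt{\xi^2-1}}{\xi^{L+3/2}}\,d\xi>0 .
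$$
In particular, $Q(w_X)<0$ for all large $X$.
\end{thm}

Write $A_v$, $B_v$ and $G_v$ for the functions attached to $v$. All jumps of $v$ come after the jump at $X$. So by \eqref{AB}, the functions attached to $w_X$ are
\begin{equation}\label{split}
A=A_v-\frac1{R_X},\qquad B=B_v+\frac1{2R_X^2}-R_XD .
\end{equation}
Here, with the sum taken over the jumps of $v$,
$$
D=\sum_j\frac{d_j}{R_{x_j}^3}=3\int_{2X}^{3X}v(x)\frac x{R_x^5}\,dx .
$$
We first show that only the term $R_XD$ matters.

\begin{lemma}\label{l:diag}
For every $L>1$,
$$Q(w_X)=-\M[R_XD]+O(X^{-2}+X^{-L}).$$
\end{lemma}

\begin{proof}
Let $E=\{t:X/2<\tau<4X\}$. By \eqref{R}, for $X\le x\le3X$,
\begin{equation}\label{band}
|R_x|^2\asymp X\jp{x-\tau}\ \text{ on } E,\qquad
|R_x|\asymp X+\tau\ \text{ off } E .
\end{equation}
Consequently, for $p=3$ and $p=4$,
\begin{equation}\label{Rp}
\int_{2X}^{3X}\frac{x\,dx}{|R_x|^{p}}\le
\begin{cases}CX^{1-p/2}&\text{on } E,\\ CX^{2-p}&\text{off } E.\end{cases}
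\end{equation}
Call a function $g$ \emph{small} if $|g|\le CX^{-1}$ on $E$ and $|g|\le CX^{-2}$ off $E$. A small function satisfies
$$\int_\R|s|^{-L}|g|\,dt\le C(X^{-L}+X^{-2}).$$
By \eqref{MV} and \eqref{split}, it suffices to check that $R_X^{-2}$, $A_v^2$ and $B_v$ are small.

By \eqref{band}, $R_x^{-2}$ is small for each $x\in[X,3X]$. By \eqref{int} and \eqref{Rp} with $p=3$, so is $A_v^2$.

For $B_v$ we use the oscillation of $v$. Its primitive $V(x)=\int_0^xv$ satisfies $|V|\le\pi$. Since $\partial_y(y/R_y)=s^2/R_y^3$, for $2X\le x\le3X$ we have
$$
\int_0^xv(y)\frac y{R_y}\,dy=V(x)\frac x{R_x}-\int_{2X}^xV(y)\frac{s^2}{R_y^3}\,dy .
$$
By \eqref{band}, both terms on the right are $O(X^{1/2})$ on $E$ and $O(1)$ off $E$. In either case they are $O(|R_x|)$. So \eqref{G} gives $|G_v(x)|\le C|R_x|$ on $[2X,3X]$. The function $G_v$ vanishes on $[0,2X)$ and is constant on $[3X,\infty)$. Hence \eqref{int} yields
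$$
|B_v|=\bigg|2\int_{2X}^{3X}G_v(x)^2\frac{x\,dx}{R_x^6}+\frac{G_v(3X)^2}{2R_{3X}^4}\bigg|
\le C\int_{2X}^{3X}\frac{x\,dx}{|R_x|^4}+\frac C{|R_{3X}|^2}.
$$
This is small by \eqref{Rp} with $p=4$.
\end{proof}

The next lemma is where the phase $\theta$ comes from.

\begin{lemma}\label{l:cross}
Let $1<L<5/2$. As $X\to\infty$, uniformly for $2X\le x\le3X$,
$$
3x\,\M\big[R_XR_x^{-5}\big]
=\Gamma(L)\sqrt{\frac2\pi}\;\frac{\sqrt{x^2-X^2}}{x^{L+3/2}}\,\cos(x-\theta)+o\big(X^{-L-1/2}\big).
$$
\end{lemma}

\begin{proof}
Let $I(t)=e^ss^{-L}R_XR_x^{-5}$. For $\tau\le X/2$ we have $|R_XR_x^{-5}|\le CX^{-4}$. This range therefore contributes $O(X^{-4})$ to $\int I\,dt$, which is $o(X^{-L-3/2})$ because $L<5/2$.

For $t>X/2$, write $t=x+r$. Here $|s^{-L}R_X|\le Ct^{1-L}\le CX^{1-L}$, so \eqref{R} gives
\begin{equation}\label{dom}
|I(x+r)|\le CX^{-L-3/2}\jp r^{-5/2}.
\end{equation}
As $X\to\infty$, uniformly in $x$ and for $r$ in bounded sets,
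$$
s^{-L}\sim e^{-i\pi L/2}x^{-L},\qquad
R_X\sim i\sqrt{x^2-X^2},\qquad
R_x^{-5}\sim e^{-5\pi i/4}(2x)^{-5/2}(1+ir)^{-5/2}.
$$
Also $e^s=e^{ix}e^{1+ir}$. The constant phases multiply to $e^{-i\theta}$. The bound \eqref{dom} controls large $|r|$, so \eqref{laplace} with $\mu=5/2$ gives
$$
\frac1{2\pi}\int_{X/2}^\infty I(t)\,dt
=\frac{\sqrt{x^2-X^2}}{2^{5/2}\,\Gamma(5/2)\,x^{L+5/2}}\;e^{i(x-\theta)}+o\big(X^{-L-3/2}\big).
$$
The range $t<-X/2$ contributes the complex conjugate. Since $6/(2^{5/2}\Gamma(5/2))=\sqrt{2/\pi}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:neg}]
By Fubini's theorem, Lemma \ref{l:cross} and the choice of $v$,
$$
\M[R_XD]=\Gamma(L)\sqrt{\frac2\pi}\int_{2X}^{3X}\frac{\sqrt{x^2-X^2}}{x^{L+3/2}}\,|\cos(x-\theta)|\,dx+o\big(X^{1/2-L}\big).
$$
Substitute $x=X\xi$. As $|\cos|$ has mean value $2/\pi$, the right side is $(\kappa_L+o(1))X^{1/2-L}$. For $L<5/2$, the error in Lemma \ref{l:diag} is $o(X^{1/2-L})$. This proves the theorem.
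\end{proof}

\section{Large Coefficients}\label{s:coef}

We now return to the disc and prove our main result. The class $\S$ carries the topology of locally uniform convergence.

\begin{thm}\label{main}
Let $1<L<5/2$ and $3L+2K\ge0$, and define $c_n$ by \eqref{def}. There is $\delta=\delta(L)>0$ such that the following hold for all sufficiently large $n$.

\noindent {\rm(a)} There is $f\in\S$ with $|c_n(f)|\ge(1+\delta)\,|c_n(k)|$.

\noindent {\rm(b)} Every neighborhood of $k$ contains some $f\in\S$ with $|c_n(f)|>|c_n(k)|$.
\end{thm}

Fix a step function $w$. For $n\ge1$, put $N=2n$ and
\begin{equation}\label{fn}
s_n(z)=N\,\frac{1+z}{1-z},\qquad
f_{n,\eps}(z)=\frac{F_\eps(s_n(z))-F_\eps(N)}{2NF_\eps'(N)} .
\end{equation}
For real $\eps$ we have $f_{n,\eps}\in\S$. Since $k=(s_n^2-N^2)/(4N^2)$, we have $f_{n,0}=k$, and $f_{n,\eps}\to k$ as $\eps\to0$ with $n$ fixed.

For $|z|\le e^{-1/n}$,
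$$\Re s_n(z)\ge N\,\frac{1-|z|}{1+|z|}\ge2n\tanh\frac1{2n}>\frac12 .$$
So by Lemma \ref{l:prod}, formula \eqref{fn} makes sense on this smaller disc for all complex $\eps$ with $|\eps|<\eps_0$.

\begin{prop}\label{p:limit}
Let $L>1$ and $3L+2K\ge0$. For large $n$, the function
$$h_n(\eps)=c_n(f_{n,\eps})/c_n(k)$$
is well defined and holomorphic for $|\eps|<\eps_0$. As $n\to\infty$, it converges to $h$ locally uniformly in this disc.
\end{prop}

Assuming the proposition for the moment, we deduce the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{t:neg}, we can fix a step function $w$, depending only on $L$, with $Q(w)<0$. By Lemma \ref{l:second}, there are a real $\eps_1$ with $|\eps_1|<\eps_0$ and a number $\delta>0$ such that $|h(\eps_1)|=1+2\delta$. Then $|h_n(\eps_1)|\ge1+\delta$ for large $n$, so $f_{n,\eps_1}$ satisfies (a).

For (b), consider $\varphi_n(\eps)=|h_n(\eps)|^2$ for real $\eps$. We have $\varphi_n(0)=1$. The derivatives of $h_n$ at $0$ converge to those of $h$, so
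$$\varphi_n''(0)\longrightarrow-4L\,Q(w)>0 .$$
Thus for each large $n$, the point $0$ is not a local maximum of $\varphi_n$. Since $f_{n,\eps}\to k$ as $\eps\to0$, this proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:limit}]
Constants in this proof may depend on $w$, $L$ and $K$. They do not depend on $n$, on $|\eps|<\eps_0$, or on $|z|\le e^{-1/n}$. From \eqref{fn} and Lemma \ref{l:prod},
$$
\frac{f_{n,\eps}'}{k'}=\frac{\Psi_\eps(s_n)}{\Psi_\eps(N)},\qquad
\frac{f_{n,\eps}}k=\frac1{\Psi_\eps(N)}\,\frac{F_\eps(s_n)-F_\eps(N)}{s_n^2-N^2}.
$$
The same lemma shows that $\Psi_\eps(N)=1+O(1/n)$, and that $F_\eps'(s)-2s$ is bounded for $\Re s>1/2$. Integrating along the segment from $N$ to $s_n$, we get
$$F_\eps(s_n)-F_\eps(N)=s_n^2-N^2+O(|s_n-N|).$$
As $|s_n+N|\ge N$, it follows that $f_{n,\eps}/k=1+O(1/n)$. So for large $n$ the left side of \eqref{def}, with $f=f_{n,\eps}$, is holomorphic in $(z,\eps)$ and equals
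$$
(1-z)^{3L+2K}(1+z)^{-L}\,\Psi_\eps(s_n(z))^{-L}\big(1+O(1/n)\big).
$$

Apply Cauchy's formula on the circle $z=-e^{-s/n}$, where $s=1+it$ and $|t|\le\pi n$. On this circle $z^{-n}=(-1)^ne^s$ and $s_n(z)=2n\tanh(s/2n)$. We obtain
$$
\frac{(-1)^nc_n(f_{n,\eps})}{n^{L-1}}
=\frac1{2\pi}\int_{-\pi n}^{\pi n}
\frac{e^s\,(1-z)^{3L+2K}}{(n(1+z))^{L}}\;\Psi_\eps(s_n(z))^{-L}\big(1+O(1/n)\big)\,dt .
$$
For fixed $t$, as $n\to\infty$, we have $z\to-1$, $n(1+z)\to s$ and $s_n(z)\to s$. Moreover $n|1+z|\ge c|s|$ with an absolute constant $c>0$, the function $\log\Psi_\eps$ is bounded, and $3L+2K\ge0$. So the integrand is $O(|s|^{-L})$, and dominated convergence gives
$$
\frac{(-1)^nc_n(f_{n,\eps})}{n^{L-1}}\longrightarrow\frac{2^{3L+2K}}{\Gamma(L)}\,h(\eps).
$$
The functions on the left are holomorphic in $\eps$ and uniformly bounded. By Vitali's theorem the convergence is locally uniform. Dividing by the case $\eps=0$ completes the proof.
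\end{proof}

\section{The Exponent $5/2$}\label{s:sharp}

The functions $w_X$ have all their jumps in $[X,\infty)$, with $X$ as large as we wish. We now show that no driving function of this kind makes $Q$ negative when $L>5/2$.

\begin{thm}\label{t:pos}
Let $L>5/2$. There is $X_0=X_0(L)$ such that every step function $w$ that vanishes on $[0,X_0)$ satisfies
$$Q(w)\ge\frac14\int_0^\infty\frac{w(x)^2}{x^3}\,dx .$$
\end{thm}

\begin{proof}
Assume $X_0\ge10$. Put $g(x)=w(x)x^{-3/2}$, and let $\|\cdot\|$ be the norm of $L^2(0,\infty)$. Let $A_0$, $B_0$ and $G_0$ be given by \eqref{G} and \eqref{int} with $R_x$ replaced by $x$. We will show that $B_0\ge\frac12\|g\|^2$, and that $\M[B]-B_0$ and $\V[A]$ are $o(1)\|g\|^2$ as $X_0\to\infty$, uniformly in $w$.

From \eqref{G} we get $w(x)=G_0(x)/x+\int_0^xG_0(y)y^{-2}\,dy$. Hardy's inequality
$$\int_0^\infty\Big(\int_0^x\phi\Big)^2\frac{dx}{x^3}\le\int_0^\infty\phi(x)^2\,\frac{dx}x$$
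then gives $\|g\|\le2\|x^{-5/2}G_0\|$. By \eqref{int}, this means $B_0\ge\frac12\|g\|^2$.

Next, insert \eqref{G} into \eqref{int}, expand the square, and integrate the square of the integral term by parts. The result is
\begin{equation}\label{Bw}
B=2\int_0^\infty w(x)^2\frac x{R_x^4}\,dx
-3\iint_{y<x}w(x)w(y)\frac{xy}{R_x^5R_y}\,dy\,dx ,
\end{equation}
and the same formula holds for $B_0$. By \eqref{MV},
\begin{equation}\label{err}
|\M[B]-B_0|\le C\int g(x)^2e_1(x)\,dx
+C\iint_{y<x}|g(x)g(y)|\,\frac{y^{3/2}}{x^{5/2}}\,e_2(x,y)\,dy\,dx ,
\end{equation}
where
$$
e_1(x)=\int_\R|s|^{-L}\Big|\frac{x^4}{R_x^4}-1\Big|\,dt,\qquad
e_2(x,y)=\int_\R|s|^{-L}\Big|\frac{x^5y}{R_x^5R_y}-1\Big|\,dt .
$$
For $x\ge10$ and $\tau\le x/2$ we have
\begin{equation}\label{low}
|x/R_x-1|\le C|s|^2/x^2 .
\end{equation}
Using \eqref{low} for $\tau\le x/2$ and \eqref{R} for $\tau>x/2$, we find $e_1(x)\le C(x^{-3/2}+x^{2-L})$. This tends to $0$ as $x\to\infty$.

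To estimate $e_2$ for $X_0\le y<x$, we split the range of $\tau$. By \eqref{low}, the range $\tau\le y/2$ contributes $O(y^{-3/2})$. So does the term $1$ on $\tau>y/2$. On $y/2<\tau\le x/2$ we have $|R_x|\asymp x$, and by \eqref{R} the other term contributes at most
$$Cy^{1/2}\int_{y/2}^\infty\tau^{-L}\jp{\tau-y}^{-1/2}\,d\tau\le Cy^{1-L}.$$
On $\tau>x/2$ it contributes at most
$$
Cyx^{2-L}\int_\R\jp{x-\tau}^{-5/2}\jp{\tau-y}^{-1/2}\,d\tau\le Cyx^{2-L}\jp{x-y}^{-1/2},
$$
since $\jp{x-y}\le\jp{x-\tau}\jp{\tau-y}$. Altogether
$$e_2(x,y)\le Cy^{-3/2}+Cyx^{2-L}\jp{x-y}^{-1/2},$$
and therefore
$$
\iint_{X_0\le y<x}\frac{y^3}{x^5}\,e_2(x,y)^2\,dy\,dx
\le C\int_{X_0}^\infty\big(x^{-4}+x^{4-2L}\log x\big)\,dx .
$$
This tends to $0$ as $X_0\to\infty$ because $L>5/2$. By the Cauchy--Schwarz inequality, \eqref{err} is $o(1)\|g\|^2$.

It remains to bound $\V[A]$. By \eqref{int},
$$
|s|^{-L/2}(A-A_0)=\int_{X_0}^\infty |s|^{-L/2}x^{-1/2}\Big(\frac{x^3}{R_x^3}-1\Big)g(x)\,dx .
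$$
By \eqref{low} and \eqref{R}, the modulus of the kernel is at most
$$
C|s|^{-L/2}x^{-1/2}\min\big(1,|s|^2/x^2\big)+Cx^{1-L/2}\jp{x-\tau}^{-3/2}.
$$
The first term has squared Hilbert--Schmidt norm at most $C\int_{X_0}^\infty x^{-5/2}\,dx$. By Young's inequality, the second defines an operator on $L^2$ of norm at most $CX_0^{1-L/2}$. So \eqref{MV} with $c=A_0$ gives $\V[A]=o(1)\|g\|^2$. Thus $Q(w)\ge(\frac12-o(1))\|g\|^2$, and the theorem follows.
\end{proof}

Formula \eqref{Bw} also shows that a single short pulse cannot reveal the failure of \eqref{ineq} for $L\ge2$. For fixed $x$ and $\eta\downarrow0$ it gives
$$Q\big(\1_{[x,x+\eta)}\big)=2x\eta\,\M[R_x^{-4}]+O_x(\eta^2).$$
The function $1/(sR_x^2)$ is the Laplace transform of $r\mapsto(1-\cos xr)/x^2\ge0$. So for $L\ge2$, the function $s^{-L}R_x^{-4}=s^{2-L}(sR_x^2)^{-2}$ is the Laplace transform of a positive function, and $\M[R_x^{-4}]>0$.

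\end{document}
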